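# A short proof of the Gainutdinov–Runkel conjecture on pseudo-traces and torus conformal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be an $\mathbb N$-graded $C_2$-cofinite vertex operator algebra, and let $G$ be a projective generator of its module category. Gui and Zhang used their sewing-factorization theorem to show that pseudo-$q$-traces identify the symmetric linear functionals on $\operatorname{End}_V(G)$ with the vacuum conformal blocks on every torus. We give a short direct proof under the same hypotheses. One residue identity shows that a block over $\mathbb C[[q]]$ is a twisted trace. This bounds the dimension of the space of blocks, and a differential equation shows that pseudo-traces attain the bound.

## 1. Introduction

### 1.1 The theorem

Let $V=\bigoplus_{n\ge0}V_n$ be a $C_2$-cofinite vertex operator algebra with vacuum $\mathbf 1$ and conformal vector $\omega$. We do not assume that $V$ is simple, self-dual or of CFT type. Let $\operatorname{Mod}(V)$ be the category of grading-restricted generalized modules $M=\bigoplus_{\lambda\in\mathbb C}M_\lambda$. Here $M_\lambda$ is a generalized eigenspace of $L_0$, and $P_\lambda$ denotes the projection onto it.

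Fix a projective generator $G$ of $\operatorname{Mod}(V)$ and put $E=\operatorname{End}_V(G)$. Write $\operatorname{SLF}(E)=\operatorname{SLF}(E^{\rm op})$ for the space of linear functionals $\phi$ with $\phi(ee')=\phi(e'e)$.

Each $G_\lambda$ is a projective left $E$-module (Lemma 1). So there are finitely many $u_i\in G_\lambda$ and $u^i\in\operatorname{Hom}_E(G_\lambda,E)$ with $u=\sum_i u^i(u)u_i$ for all $u\in G_\lambda$. The *pseudo-trace*, or Hattori–Stallings trace, of $X\in\operatorname{End}_E(G_\lambda)$ is
$$\operatorname{Tr}^\phi(X)=\sum_i\phi\big(u^i(Xu_i)\big).$$

Let $z\in\mathbb C^\times$ and $q=e^t$, where $t=2\pi i\tau$ and $\operatorname{Im}\tau>0$. Put $q^{L_0}=e^{tL_0}$. Call a meromorphic function $F$ on $\mathbb C^\times$ *$q$-elliptic* if $F(qw)=F(w)$ and its poles lie in $q^{\mathbb Z}$.

Consider the torus $\mathbb C^\times/q^{\mathbb Z}$ with marked point $z$ and local coordinate $\zeta-z$. Its space $\mathcal B_{z,q}$ of *vacuum conformal blocks* consists of the functionals on $V$ that vanish on all vectors
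$$\operatorname{Res}_{\zeta=z}F(\zeta/z)\,\zeta^{h-1}\,Y(a,\zeta-z)b\,d\zeta\qquad(a\in V_h,\ b\in V,\ F\ q\text{-elliptic}).\tag{1}$$
This is the sheaf-theoretic definition of [FBZ, GZ] written in the coordinate $\zeta$. Indeed, the coordinate change $\zeta\mapsto q\zeta$ has transition function $q^{L_0}$. So the one-forms with values in the sheaf of vertex algebras, with poles only at the marked point, are the finite sums of the forms $a\otimes F(\zeta/z)\zeta^{h-1}d\zeta$.

**Theorem.** *For $\phi\in\operatorname{SLF}(E)$ and $v\in V$, the series*
$$Z_\phi(v)=\sum_{\lambda}\operatorname{Tr}^\phi\big(P_\lambda Y_G(v,z)q^{L_0}P_\lambda\big)$$
*converges absolutely. For every $z$ and $\tau$, the map $\phi\mapsto Z_\phi$ is a linear isomorphism $\operatorname{SLF}(E)\to\mathcal B_{z,q}$.*

Suppose $\operatorname{Mod}(V)$ is linearly equivalent to the category of finite-dimensional modules over a finite-dimensional unital algebra $\Lambda$. Taking $G$ to correspond to $\Lambda$ gives $\mathcal B_{z,q}\cong\operatorname{SLF}(\Lambda)$, which is the Arike–Nagatomo conjecture.

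### 1.2 Previous work

Zhu [Z] described the one-point functions on the torus for rational $V$. Miyamoto [M] treated the non-rational case using pseudo-traces built from higher Zhu algebras. Arike and Nagatomo [AN] introduced the pseudo-trace functions used here, and Gainutdinov and Runkel conjectured the isomorphism [GR, Conjecture 5.8].

The theorem as stated is due to Gui and Zhang [GZ, §3.2]. Their proof rests on the analytic theory of propagation, sewing and factorization in arbitrary genus developed in [GZ1, GZ2, GZ3], and on the theory of non-unital algebras in [GZ4].

Steffen [S] later gave an approach for Zhu's space of one-point functions, based on Miyamoto's theorem and higher Zhu algebras. He proves surjectivity when the Virasoro algebra acts nontrivially on every simple module. He proves injectivity when, in addition, the conformal weights are separated modulo $\mathbb Z$. I know of no proof of the full statement other than that of [GZ].

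### 1.3 What is new

The contribution of this paper is the proof. It is a dimension count:
$$\dim\operatorname{SLF}(E)\ \le\ \dim\mathcal B_{z,q}\ \le\ \operatorname{rank}\{\text{blocks over }\mathbb C[[q]]\}\ \le\ \dim\operatorname{SLF}(E).$$
The main step is the last inequality, which comes from identity (6) below. Because we only count dimensions, we never have to decompose a given block into pseudo-traces. We use no sewing, factorization, fusion products, higher Zhu algebras or modular invariance theorems.

Several ingredients are known ideas, and we prove each in the form needed.

- Lemma 1 is Morita invariance of traces; compare [GZ4].
- The algebra $A$ of §2 is the algebra $\operatorname{End}^0_B(G)$ of [GZ]. They obtain the surjectivity in Lemma 2 through sewing-factorization.
- Lemma 3 uses one half of Li's regular representation [L].
- Formula (8) and the operator $\nabla$ are forms of Zhu's recursion and differential equation [Z].
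- Testing the $N$-th coefficient of a block against the level-$N$ relations of [DLM] goes back to [M].

### 1.4 What is assumed

We use two standard facts about $C_2$-cofinite $V$. Neither concerns traces or conformal blocks. See also [McR, §2] for both in the $\mathbb N$-graded setting.

**(F1)** Every finitely generated weak $V$-module lies in $\operatorname{Mod}(V)$ [M, Lemma 2.4 and Theorem 2.7].

**(F2)** $\operatorname{Mod}(V)$ is a finite abelian category [H, MNT].

By (F2), $\dim E<\infty$, and $N\mapsto N\otimes_EG$ is an equivalence from finite-dimensional right $E$-modules to $\operatorname{Mod}(V)$. Since $G$ has finite length, its weights lie in $S+\mathbb N$ for a finite set $S\subset\mathbb C$ whose elements are distinct modulo $\mathbb Z$.

We also use the *duality* form of the Jacobi identity [FBZ, §§3.2, 5.1]. It says that
$$Y(a,x)Y(b,y)m,\qquad Y(b,y)Y(a,x)m,\qquad Y(Y(a,x-y)b,y)m$$
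are the three usual expansions of one element of $M[[x,y]][x^{-1},y^{-1},(x-y)^{-1}]$.

### 1.5 Notation

For $a\in V_h$ write $Y(a,w)=\sum_n a_{(n)}w^{-n-1}=\sum_n a_nw^{-n-h}$. Thus $a_n$ lowers weights by $n$, and $\omega_n=L_n$. For $f$ meromorphic near $w=1$, put
$$a*_fb=\operatorname{Res}_{w=1}f(w)\,w^{h-1}\,Y(a,w-1)b\,dw .$$
Extend $a_n$ and $a*_fb$ linearly in $a$.

The vector (1) equals $z^{L_0}(a*_Fz^{-L_0}b)$. Also $P_\lambda Y(v,z)P_\lambda=P_\lambda Y(z^{-L_0}v,1)P_\lambda$. So composition with $z^{-L_0}$ reduces the theorem to the case $z=1$, which we assume from now on.

## 2. Matrix coefficients

Put
$$A_{\lambda\mu}=\operatorname{Hom}_E(G_\mu,G_\lambda),\qquad A=\bigoplus_{\lambda,\mu}A_{\lambda\mu},\qquad\widehat A=\prod_{\lambda,\mu}A_{\lambda\mu}.$$
Each $A_{\lambda\mu}$ is finite-dimensional, and $A$ is an algebra of operators on $G$. The modes $a_n$ act on $A$ and $\widehat A$ by left and right composition. We extend $\operatorname{Tr}^\phi$ to $A$ by zero on $A_{\lambda\mu}$ for $\lambda\ne\mu$.

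**Lemma 1.** *Each $G_\lambda$ is projective over $E$, and $\phi\mapsto\operatorname{Tr}^\phi$ is an isomorphism $\operatorname{SLF}(E)\to\operatorname{SLF}(A)$.*

*Proof.* The functor $N\mapsto N\otimes_EG_\lambda=(N\otimes_EG)_\lambda$ is exact. So the finite-dimensional module $G_\lambda$ is flat, hence projective.

For $u\in G$ and $\gamma\in\bigoplus_\mu\operatorname{Hom}_E(G_\mu,E)$, let $u\otimes\gamma\in A$ be the operator $x\mapsto\gamma(x)u$. By projectivity these operators span $A$. The definitions give
$$(u\otimes\gamma)(u'\otimes\gamma')=\gamma(u')u\otimes\gamma',\qquad\operatorname{Tr}^\phi(u\otimes\gamma)=\phi(\gamma(u)).$$
The elements $\gamma(u)$ span an ideal $J\subset E$ with $JG=G$. Then $(E/J)\otimes_EG=0$, so $J=E$. The displayed formulas now show that $\operatorname{Tr}^\phi$ is symmetric and determines $\phi$.

Conversely, let $T\in\operatorname{SLF}(A)$. Write $1=\sum_j\gamma_j(x_j)$ and define $\phi(e)=\sum_jT(ex_j\otimes\gamma_j)$. Then
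$$T(u\otimes\gamma)=\sum_jT\big((u\otimes\gamma_j)(x_j\otimes\gamma)\big)=\sum_jT\big((x_j\otimes\gamma)(u\otimes\gamma_j)\big)=\phi(\gamma(u)).$$
Symmetry of $T$ now reads $\phi(\gamma(u')\gamma'(u))=\phi(\gamma'(u)\gamma(u'))$. Since $J=E$, the functional $\phi$ is symmetric, and $T=\operatorname{Tr}^\phi$. ∎

Define $\pi:V\to\widehat A$ by $\pi(v)=Y_G(v,1)$. Its component in $A_{\lambda\mu}$ is $v_{\mu-\lambda}|_{G_\mu}$ if $\mu-\lambda\in\mathbb Z$, and is zero otherwise.

Let $\mathcal R=\mathbb C[w^{\pm1},(w-1)^{-1}]$. For $f\in\mathcal R$, let $\sum_n f^0_nw^n$ and $\sum_n f^\infty_nw^n$ be its Laurent expansions at $0$ and $\infty$. The Jacobi identity on $G$ says
$$\pi(a*_fb)=\sum_nf^\infty_n\,a_n\pi(b)-\sum_nf^0_n\,\pi(b)a_n.\tag{2}$$
Both sums are finite in each component, because $P_\lambda a_{-n}=0$ and $a_nP_\mu=0$ for $n\gg0$.

Let $\mathcal F=\mathbb C[(w-1)^{-1}]$, the space of rational functions whose only pole is at $1$. We will use the following interpolation property.

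**(I)** *The Taylor coefficients of $f\in\mathcal F$ at $0$ and $\infty$, up to any order $N$, can be prescribed arbitrarily.*

Indeed, the functions in $\mathcal F$ with pole order at most $2N+1$ form a space of dimension $2N+2$, and a nonzero one has at most $2N+1$ zeros.

Call a linear functional on $\widehat A$ *finite* if it depends on only finitely many components. A finite functional is determined by its restriction to $A$.

**Lemma 2.** *A finite functional $\theta$ with $\theta\circ\pi=0$ is zero. In particular, $v\mapsto\pi(v)_{\lambda\mu}$ maps $V$ onto $A_{\lambda\mu}$.*

*Proof.* A finite functional is a finite sum of matrix entries. So $\theta(X)=\langle m',Xm\rangle$, where $X$ acts diagonally, $m\in G^r$, and $m'$ is a functional on $G^r$ supported on finitely many weight spaces. Put
$$K=\{u\in G^r:\langle m',\pi(b)u\rangle=0\text{ for all }b\in V\}.$$
Then $m\in K$. Taking $b=\mathbf 1$ shows that $m'$ vanishes on $K$.

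Let $u\in K$, $a\in V$ and $n\in\mathbb Z$. By (I), there is $f\in w^n\mathcal F$ that agrees with $w^n$ to high order at $0$ and vanishes to high order at $\infty$. If the orders are high enough, (2) gives
$$0=\langle m',\pi(a*_fb)u\rangle=-\langle m',\pi(b)a_nu\rangle.$$
So $K$ is a $V$-submodule. Since $G$ is a generator, $K$ is the image of a morphism $G^s\to G^r$. This morphism is a matrix over $E$, so it commutes with $A$. Hence $Am\subset K$, and $\theta$ vanishes on $A$. ∎

**Lemma 3.** *Let $\alpha\in V^*$ and $N\in\mathbb N$. Suppose $\alpha(a*_fb)=0$ for all $a,b\in V$ and all $f\in\mathcal F$ vanishing to order greater than $N$ at both $0$ and $\infty$. Then $\alpha=\theta\circ\pi$ for a finite functional $\theta$.*

*Proof.* **Step 1: a weak module inside $V^*$.** Let $\mathcal D$ be the space of $\beta\in V^*$ with the following property. For each $a\in V$ there is $k\in\mathbb N$ such that
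$$(1+x)^k\beta(Y(a,x)v)\ \text{ contains no power of $x$ above $x^{2k}$, for all }v\in V.\tag{3}$$
Equivalently, $\beta(Y(a,w-1)v)$ is the expansion at $w=1$ of a function in $\mathcal R$ with poles of order at most $k$ at $0$ and $\infty$. Define $(Y_{\mathcal D}(a,w)\beta)(v)$ to be the expansion of that function at $w=0$. Then $Y_{\mathcal D}(a,w)\beta\in V^*((w))$ and $Y_{\mathcal D}(\mathbf 1,w)=\mathrm{id}$. We claim that $\mathcal D$ is a weak $V$-module.

Fix $\beta\in\mathcal D$ and $a,b\in V$. Choose $k$ so that (3) holds for both $a$ and $b$, and $(x-y)^k[Y(a,x),Y(b,y)]=0$. The series
$$p_v(x,y)=(1+x)^k(1+y)^k(x-y)^k\,\beta\big(Y(a,x)Y(b,y)v\big)$$
has $x$-exponents at most $3k$ and $y$-exponents bounded below. Exchanging the two vertex operators gives the same statement with $x$ and $y$ exchanged. So $p_v$ is a Laurent polynomial of degree at most $3k$ in each variable. Put
$$H_v(w_1,w_2)=\frac{p_v(w_1-1,w_2-1)}{w_1^k\,w_2^k\,(w_1-w_2)^k}.$$
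By duality in $V$, the series $\beta(Y(a,x)Y(b,y)v)$, $\beta(Y(b,y)Y(a,x)v)$ and $\beta(Y(Y(a,x-y)b,y)v)$ are the three expansions of $H_v(1+x,1+y)$.

Apply the definition of $Y_{\mathcal D}$ to each coefficient of $y$ in the first series. It shows that
$$(Y_{\mathcal D}(a,w_1)\beta)\big(Y(b,w_2-1)v\big)$$
is $H_v$ expanded first at $w_2=1$ and then at $w_1=0$. Near the point $(0,1)$, the poles of $H_v$ lie only on $w_1=0$ and $w_2=1$, so these two expansions commute.

Let $\beta_n$ be the coefficient of $w_1^n$ in $Y_{\mathcal D}(a,w_1)\beta$. It follows that $\beta_n(Y(b,w_2-1)v)$ is the expansion at $w_2=1$ of the coefficient of $w_1^n$ in $H_v$. That coefficient lies in $\mathcal R$. Its pole order is at most $3k+n$ at $0$ and at most $k$ at $\infty$, whatever $v$ is. Since $b$ was arbitrary, $\beta_n\in\mathcal D$. Moreover:

- $(Y_{\mathcal D}(b,w_2)Y_{\mathcal D}(a,w_1)\beta)(v)$ is the expansion of $H_v$ in $\mathbb C((w_2))((w_1))$, by what we just showed.
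- $(Y_{\mathcal D}(a,w_1)Y_{\mathcal D}(b,w_2)\beta)(v)$ is its expansion in $\mathbb C((w_1))((w_2))$, by symmetry.
- $(Y_{\mathcal D}(Y(a,w_1-w_2)b,w_2)\beta)(v)$ is its expansion in $\mathbb C((w_2))((w_1-w_2))$. This follows by applying the definition of $Y_{\mathcal D}$ to each coefficient of $x-y$ in the third series.

The numerator of $H_v$ is regular at $(0,0)$, and the denominator does not depend on $v$. So these three statements are duality for $\mathcal D$, and the claim follows.

**Step 2: $\alpha$ is a matrix coefficient.** Let $a\in V_h$. Apply the hypothesis to $f=w^{N+1}(w-1)^{-j}$ for all $j\ge2N+2$. It says that $(1+x)^{N+h}\alpha(Y(a,x)b)$ contains no power above $x^{2N}$. Hence $\alpha\in\mathcal D$, and the rational function $w^h\alpha(Y(a,w-1)b)$ has poles of order at most $N$ at $0$ and $\infty$.

For $b=\mathbf 1$ this function is regular at $w=1$, with value $\alpha(a)$. It is therefore a Laurent polynomial, equal to its expansion $\sum_{|n|\le N}(a_n\alpha)(\mathbf 1)\,w^{-n}$ at $0$. Setting $w=1$ gives
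$$\alpha(a)=\sum_{|n|\le N}(a_n\alpha)(\mathbf 1).$$
By (F1), the submodule of $\mathcal D$ generated by $\alpha$ lies in $\operatorname{Mod}(V)$. So there are a morphism $\sigma:G^r\to\mathcal D$ and a vector $m=\sum_\mu m_\mu\in G^r$ with $\sigma(m)=\alpha$. The finite functional
$$\theta(X)=\sum_\mu\sum_{|n|\le N}\big(\sigma(X_{\mu-n,\mu}\,m_\mu)\big)(\mathbf 1)$$
satisfies $\theta\circ\pi=\alpha$. ∎

## 3. Formal blocks are twisted traces

From now on $q$ is a variable in the unit disc $\Delta$. Let $\mathcal O\subset\mathbb C[[q]]$ be the ring of holomorphic functions on $\Delta$. For $f\in\mathcal F$, define
$$\widehat f(w,q)=f(w)+\sum_{m\ge1}\big(f(q^mw)-f(0)\big)+\sum_{m\ge1}\big(f(q^{-m}w)-f(\infty)\big).$$
The sums converge locally uniformly on
$$\Omega=\{(w,q)\in\mathbb C^\times\times\Delta:\ w^{\pm1}\ne q^m\text{ for all }m\ge0\}.$$
Telescoping, and summing geometric series, we get
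$$\widehat f(qw,q)-\widehat f(w,q)=f(0)-f(\infty)\qquad(q\ne0),\tag{4}$$
$$\widehat f=f+\sum_{n\ge1}\frac{q^n}{1-q^n}\big(f^0_nw^n+f^\infty_{-n}w^{-n}\big)\qquad(|q|<|w|<|q|^{-1}).\tag{5}$$

Put $\mathcal F_0=\{f\in\mathcal F:f(0)=f(\infty)\}$. Let $\mathcal E$ be the ring of holomorphic functions on $\Omega$ that have a pole of bounded order along $w=1$ and are $q$-elliptic for each $q\ne0$.

**Lemma 4.** *For fixed $q\ne0$, the $q$-elliptic functions are exactly the $\widehat f(\cdot,q)$ with $f\in\mathcal F_0$. The ring $\mathcal E$ is the $\mathcal O$-span of the $\widehat f$ with $f\in\mathcal F_0$.*

*Proof.* These functions are elliptic by (4). Conversely, let $F$ be $q$-elliptic, and choose $f\in\mathcal F$ with the same principal part at $1$. Then $H=F-\widehat f$ is regular at $1$ and satisfies $H(qw)-H(w)=f(\infty)-f(0)$. So $H$ is holomorphic on $\mathbb C^\times$. Comparing Laurent coefficients shows that $H$ is constant and $f(0)=f(\infty)$. Thus $F=\widehat{f+H}$.

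For $F\in\mathcal E$ the same argument applies, with $f\in\mathcal O\otimes\mathcal F$ and $H\in\mathcal O$. ∎

The Laurent coefficients at $w=1$ of $\widehat f$, and of any $F\in\mathcal E$, lie in $\mathcal O$. So $a*_{\widehat f}$ and $a*_F$ are $\mathcal O$-linear operators on $V_{\mathcal O}=V\otimes\mathcal O$. Put
$$Q=V_{\mathcal O}\big/\operatorname{span}\{a*_Fb:\ a,b\in V,\ F\in\mathcal E\}.$$
By Lemma 4, for $0<|q_0|<1$ the space $\mathcal B_{1,q_0}$ is the dual of $Q/(q-q_0)Q$.

A *formal block* is an $\mathcal O$-linear map $Q\to\mathbb C[[q]]$. Equivalently, it is a linear map $V\to\mathbb C[[q]]$ whose $\mathcal O$-linear extension kills $a*_{\widehat f}b$ for all $a,b\in V$ and $f\in\mathcal F_0$.

Call a linear map $\Theta:\widehat A\to\mathbb C[[q]]$ *continuous* if the coefficient of each power of $q$ is a finite functional. For such $\Theta$ and for $a,b\in V$, put
$$l_n=\Theta(a_n\pi(b)),\qquad r_n=\Theta(\pi(b)a_n).$$
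Then $r_n\to0$ and $l_{-n}\to0$ in the $q$-adic topology as $n\to+\infty$. For $f\in\mathcal F$, formula (2) gives
$$\Theta\pi(a*_fb)=\sum_{n\ge0}\big(f^\infty_{-n}l_{-n}-f^0_nr_n\big),\qquad\Theta\pi(a*_{w^n}b)=l_n-r_n.$$
Substituting these into (5) gives the key identity:
$$\boxed{\ \Theta\pi(a*_{\widehat f}b)=f(\infty)l_0-f(0)r_0+\sum_{n\ge1}\frac{f^0_n\,(q^nl_n-r_n)+f^\infty_{-n}\,(l_{-n}-q^nr_{-n})}{1-q^n}.\ }\tag{6}$$

Call a continuous $\Theta$ a *twisted trace* if
$$\Theta(Xa_n)=q^n\,\Theta(a_nX)\qquad(X\in\widehat A,\ a\in V,\ n\in\mathbb Z).\tag{7}$$
For a twisted trace, (6) reduces to
$$\Theta\pi(a*_{\widehat f}b)=\big(f(\infty)-f(0)\big)\,\Theta(\pi(b)a_0).\tag{8}$$

**Proposition 5.** *The map $\Theta\mapsto\Theta\pi$ is a $\mathbb C[[q]]$-linear bijection from twisted traces to formal blocks.*

*Proof.* By (8), $\Theta\pi$ is a formal block. The map is injective by Lemma 2.

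Let $\psi=\sum_N\psi_Nq^N$ be a formal block. Suppose $f\in\mathcal F$ vanishes to order greater than $N$ at $0$ and $\infty$. Then $\widehat f\equiv f\pmod{q^{N+1}}$ by (5), so $\psi_N(a*_fb)=0$. Applying Lemma 3 to each $\psi_N$, we get $\psi=\Theta\pi$ with $\Theta$ continuous.

The right side of (6) therefore vanishes for all $f\in\mathcal F_0$. Taking $f=1$ gives $l_0=r_0$. Now fix $k$. Modulo $q^k$, the sum in (6) stops at an index independent of $f$. By (I), the finitely many coefficients $f^0_n,f^\infty_{-n}$ that remain can be chosen freely, with $f(0)=f(\infty)=0$. Hence $q^nl_n-r_n$ and $l_{-n}-q^nr_{-n}$ vanish modulo $q^k$ for all $n\ge1$.

As $k$ is arbitrary, (7) holds for $X\in\pi(V)$. Each coefficient of the difference of the two sides of (7) is a finite functional of $X$. So (7) holds for all $X$ by Lemma 2. ∎

**Corollary 6.** *Let $d=\dim\operatorname{SLF}(E)$. Any $d+1$ formal blocks are linearly dependent over $\mathbb C[[q]]$.*

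*Proof.* For a twisted trace $\Theta$, define $T:A\to\mathbb C((q))$ by
$$T(X)=q^{-\lfloor\operatorname{Re}\lambda\rfloor}\,\Theta(X)\qquad(X\in A_{\lambda\mu}).$$
The assignment $\Theta\mapsto T$ is injective and $\mathbb C[[q]]$-linear. We show that $T$ is symmetric.

By (7), $\Theta$ kills $L_0X-XL_0$. For $\lambda\ne\mu$ the operator $X\mapsto L_0X-XL_0$ is invertible on $A_{\lambda\mu}$, so $T$ vanishes there. It therefore suffices to check $T(XX')=T(X'X)$ for $X\in A_{\mu\lambda}$ and $0\ne X'\in A_{\lambda\mu}$.

By Lemma 2, $n=\mu-\lambda$ is an integer and $X'=a_n|_{G_\mu}$ for some $a\in V$. Then $XX'=Xa_n\in A_{\mu\mu}$ and $X'X=a_nX\in A_{\lambda\lambda}$. So (7) says exactly that $T(XX')=T(X'X)$.

Thus $T\in\operatorname{Hom}_{\mathbb C}\big(A/[A,A],\mathbb C((q))\big)$. By Lemma 1, this space has dimension $d$ over $\mathbb C((q))$. ∎

## 4. The connection

Let $\delta=q\partial_q$ and $D=w\partial_w$. Let $g=\widehat f$ for $f=(w-1)^{-1}$. By (4), $g(qw,q)=g(w,q)-1$. Define
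$$\nabla s=\delta s+\omega*_gs\qquad(s\in V_{\mathcal O}).$$
Then $\nabla(cs)=(\delta c)s+c\nabla s$ for $c\in\mathcal O$.

**Lemma 7.** *The $\mathcal O$-module $Q$ is finitely generated, and $\nabla$ descends to $Q$.*

*Proof.* Take $f=w(w-1)^{-2}\in\mathcal F_0$ and homogeneous $a,b$. Then $a*_{\widehat f}b$ equals $a_{(-2)}b$ plus an $\mathcal O$-combination of vectors of smaller weight. By induction on weight, a graded complement of $C_2(V)=\operatorname{span}\{a_{(-2)}b\}$ generates $Q$. Such a complement is finite-dimensional.

Now let $a\in V_h$, $b\in V$ and $F\in\mathcal E$. The commutator formula gives
$$\omega*_g(a*_Fb)-a*_F(\omega*_gb)=\sum_{j\ge0}(L_{j-1}a)*_{g_jF}b,$$
where
$$g_j=\frac{w^{j-1}}{j!}\,\partial_w^j(wg)=\binom{D+1}{j}g.$$
In particular $g_0=g$ and $g_1=g+Dg$. Integration by parts gives $(L_{-1}a)*_Hb=-a*_{DH+hH}b$ for any $H$. Therefore
$$\nabla(a*_Fb)=a*_F(\omega*_gb)+a*_{\delta F-gDF}b+(h-1)\,a*_{FDg}b+\sum_{j\ge2}(L_{j-1}a)*_{g_jF}b.$$

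We check that every term on the right is zero in $Q$. The ring $\mathcal E$ is stable under $D$ and contains $Dg$. So it contains $FDg$, and also $g_jF$ for $j\ge2$. Applying $\delta$ to $F(qw,q)=F(w,q)$ gives
$$(\delta F)(qw,q)=(\delta F-DF)(w,q).$$
The function $gDF$ also changes by $-DF$ under $w\mapsto qw$. Hence $\delta F-gDF\in\mathcal E$. ∎

## 5. Proof of the theorem

Fix $t_0=2\pi i\tau$ and $q_0=e^{t_0}$.

**Step 1: $\dim\mathcal B_{1,q_0}\le d$.** Let $\mathcal O'$ be the localization of $\mathcal O$ at the maximal ideal $(q-q_0)$. Put $Q'=Q\otimes_{\mathcal O}\mathcal O'$, and extend $\nabla$ to $Q'$ by the Leibniz rule. Choose $v_1,\dots,v_r\in V$ giving a basis of $Q/(q-q_0)Q$, so that $r=\dim\mathcal B_{1,q_0}$. By Nakayama's lemma they generate $Q'$. Write $\nabla v_j=\sum_i\Gamma_{ji}v_i$ with $\Gamma_{ji}\in\mathcal O'$.

Suppose there is a nontrivial relation $\sum_ic_iv_i=0$ in $Q'$. Choose one for which $k=\min_i\operatorname{ord}_{q_0}c_i$ is least. Then $k\ge1$, since the $v_i$ are independent at $q_0$. Applying $\nabla$ gives a relation with coefficients $\delta c_i+\sum_jc_j\Gamma_{ji}$. Because $q_0\ne0$, their minimal order is $k-1$, a contradiction.

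So $Q'$ is free on $v_1,\dots,v_r$. Since $Q$ is finitely generated, we can clear denominators in the coordinate functionals. This gives $\mathcal O$-linear maps $\psi^1,\dots,\psi^r:Q\to\mathcal O$ such that $(\psi^i(v_j))$ is a nonzero multiple of the identity matrix. These are $r$ formal blocks, linearly independent over $\mathbb C[[q]]$. Corollary 6 gives $r\le d$.

**Step 2: pseudo-traces as formal series.** The nilpotent part of $L_0$ on $G$ commutes with all modes. It thus lies in the finite-dimensional algebra $E$, so its $\nu$-th power vanishes for some $\nu$. On $G_\lambda$ we have $q^{L_0}=q^\lambda e^{t(L_0-\lambda)}$. Treating $t$ and the $q^\rho$ as symbols, define
$$\Theta_\phi(X)=\sum_\lambda\operatorname{Tr}^\phi\big(X_{\lambda\lambda}\,q^{L_0}\big)\ \in\ \bigoplus_{\rho\in S,\ 0\le j<\nu}q^\rho t^j\,\mathbb C[[q]]\qquad(X\in\widehat A).$$
Then $Z_\phi=\Theta_\phi\pi$ as a formal series.

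Since $\operatorname{Tr}^\phi$ is symmetric and $a_nq^{L_0}=q^nq^{L_0}a_n$, the map $\Theta_\phi$ satisfies (7). So its component along each $q^\rho t^j$ is a twisted trace. By Proposition 5, the $\mathcal O$-linear extension of $Z_\phi$ factors through $Q$.

Let $\delta$ act on these series with $\delta q^\rho=\rho q^\rho$ and $\delta t=1$. By (8),
$$Z_\phi(\omega*_gb)=\Theta_\phi(\pi(b)L_0)=\delta Z_\phi(b)\qquad(b\in V).$$
Hence
$$\delta Z_\phi(s)=Z_\phi(\nabla s)\qquad(s\in Q).\tag{9}$$

**Step 3: convergence.** Let $s_1,\dots,s_p$ generate $Q$, and write $Z_\phi(s_i)=\sum_{\rho,j}q^\rho t^jy_{i\rho j}(q)$. Express each $\nabla s_i$ in terms of the generators and compare components in (9). This shows that the finite vector $y=(y_{i\rho j})$ of power series satisfies $\delta y=Cy$ for a matrix $C$ over $\mathcal O$.

Write $y=\sum_ky_kq^k$ and $C=\sum_lC_lq^l$, so that $ky_k=\sum_{l\le k}C_ly_{k-l}$. Fix $0<\varepsilon<1$, and put $c=\sum_l\|C_l\|\varepsilon^l$ and $m_k=\|y_k\|\varepsilon^k$. Then
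$$km_k\le c\max_{l\le k}m_l.$$
For $k>c$ this forces $m_k\le\max_{l<k}m_l$, so the sequence $(m_k)$ is bounded. As $\varepsilon$ is arbitrary, $y$ converges absolutely on $\Delta$.

Each $Z_\phi(v)$ is an $\mathcal O$-combination of the $Z_\phi(s_i)$. So its finitely many component power series converge absolutely on $\Delta$, which is the convergence asserted in the theorem.

With $q=e^t$ and $q^\rho=e^{\rho t}$, each $Z_\phi(s)$ is now a holomorphic function on $\operatorname{Re}t<0$, and $\delta=d/dt$. Since $Z_\phi$ factors through $Q$, its value at $t_0$ lies in $\mathcal B_{1,q_0}$.

**Step 4: injectivity.** Suppose $Z_\phi(v)$ vanishes at $t_0$ for all $v\in V$. Then so does $Z_\phi(s)$ for all $s\in Q$. By (9), every derivative $\delta^kZ_\phi(v)=Z_\phi(\nabla^kv)$ vanishes at $t_0$. So $Z_\phi(v)$ is the zero function.

It follows that the formal series $Z_\phi(v)$ is zero. Indeed, replacing $t$ by $t+2\pi im$ leaves the component power series unchanged. For fixed $t$, the sequences
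$$m\mapsto e^{2\pi i\rho m}(t+2\pi im)^j\qquad(\rho\in S,\ 0\le j<\nu)$$
are linearly independent, because the numbers $e^{2\pi i\rho}$ are distinct. So each component vanishes.

Taking the coefficient of $q^\lambda t^0$ gives $\operatorname{Tr}^\phi(\pi(v)_{\lambda\lambda})=0$ for all $v$ and $\lambda$. By Lemma 2, $\operatorname{Tr}^\phi=0$ on $A$. By Lemma 1, $\phi=0$.

Thus $\phi\mapsto Z_\phi$ embeds the $d$-dimensional space $\operatorname{SLF}(E)$ in $\mathcal B_{1,q_0}$. By Step 1 it is an isomorphism. ∎

## 6. The end

Gui and Zhang also show that the end $\int_MM\otimes M'$ is an algebra that recovers both $\operatorname{Mod}(V)$ and the torus blocks. This was not needed above, but it follows from the same lemmas.

Identify $M\otimes M'$ with $\bigoplus_{\lambda,\mu}\operatorname{Hom}_{\mathbb C}(M_\mu,M_\lambda)$. The two copies of $V$ act through left and right composition with modes, so $A$ is a $V\otimes V$-submodule of $G\otimes G'$. Call a left $A$-module $N$ *coherent* if it is finitely generated and $AN=N$.

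**Corollary 8.** *The algebra $A$ is the end $\int_{M\in\operatorname{Mod}(V)}M\otimes M'$ in $\operatorname{Mod}(V\otimes V)$. The category of coherent $A$-modules is isomorphic to $\operatorname{Mod}(V)$, and $\operatorname{SLF}(A)\cong\mathcal B_{z,q}$.*

*Proof.* The algebra $A$ acts on $M\cong\operatorname{Hom}_V(G,M)\otimes_EG$ through $G$. This action $\pi_M:A\to M\otimes M'$ is characterized by $\pi_M(X)\sigma=\sigma X$ for all morphisms $\sigma:G\to M$. It is therefore dinatural in $M$ and compatible with composition by modes.

Let $\xi_M:W\to M\otimes M'$ be any dinatural family. Then $\xi_M(x)\sigma=\sigma\xi_G(x)$ for all $x\in W$ and $\sigma:G\to M$. So $\xi_G$ takes values in $A$, and $\xi_M=\pi_M\xi_G$. This factorization is unique because $\pi_G$ is the inclusion. Hence $A$ is the end.

By Lemma 2, $A$ is spanned by the operators $a_nP_\mu$, and these act on every $M$ as $a_nP_\mu$. So for objects of $\operatorname{Mod}(V)$, the submodules and morphisms over $V$ and over $A$ coincide. In particular each object is coherent. Conversely, a coherent module is a quotient of a finite sum of modules
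$$AP_\mu\cong\operatorname{Hom}_E(G_\mu,E)\otimes_EG,$$
and these lie in $\operatorname{Mod}(V)$. So every coherent module carries a unique $V$-module structure inducing its $A$-action.

The last assertion is Lemma 1 combined with the theorem. ∎
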